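\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{sthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Strongly saturated ideals and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that $\mathfrak{b}>\omega_1$, and hence $\mathrm{MA}_{\omega_1}$,
rules out $(\omega_2,\omega_1,\omega)$-saturated ideals on $\omega_1$.
This answers a question of Larson.
\end{abstract}
\maketitle

\section{Introduction}
In the 1970s Kunen~\cite{ku} used a huge cardinal to get a saturated ideal on $\omega_1$,
and Laver~\cite{l} went on to study stronger forms of saturation.
By an ideal on a regular cardinal $\kappa>\omega$
we always mean a proper $\kappa$-complete ideal that contains the singletons.
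For cardinals $\lambda\ge\nu\ge\theta$,
an ideal $I$ is called $(\lambda,\nu,\theta)$-saturated if it has this property:
\begin{quote}
For every sequence $\langle A_\beta:\beta<\lambda\rangle$ of $I$-positive sets
there is $X\in[\lambda]^\nu$ such that
$\bigcap_{\beta\in Y}A_\beta$ is $I$-positive whenever $Y\in[X]^\theta$.
\end{quote}
A closely related statement is the polarized relation
$\binom{\lambda}{\kappa}\to\binom{\nu}{\kappa}_\mu$.
It says that every $c:\lambda\times\kappa\to\mu$ is constant on $X\times B$
for some $X\in[\lambda]^\nu$ and $B\in[\kappa]^\kappa$.

Starting from a huge cardinal, Laver~\cite{l} built a model of CH in which
$\omega_1$ carries an $(\omega_2,\omega_2,\omega)$-saturated ideal,
now called a Laver ideal, and
$\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega$ holds.
Plain saturation is compatible with Martin's Axiom,
since Martin's Maximum (MM) makes the nonstationary ideal on $\omega_1$ saturated \cite{fms}.
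Laver ideals are not:

\begin{sthm}[Laver]
$\mathrm{MA}_{\omega_1}$ implies that no ideal on $\omega_1$ is
$(\omega_2,\omega_2,\omega)$-saturated.
\end{sthm}

An ideal on $\omega_1$ is weakly Laver if it is $(\omega_2,\omega_1,\omega)$-saturated.
Larson (see \cite{g}) asked whether Martin's Axiom excludes these ideals too.
Garti~\cite{g} gave a partial answer:

\begin{sthm}[Garti]
Suppose Martin's Axiom holds, $2^\omega>\omega_2$ and Chang's Conjecture fails.
Then there is no weakly Laver ideal on $\omega_1$.
\end{sthm}

The last two hypotheses are both false under MM,
so the theorem says nothing about the best known models
of Martin's Axiom with a saturated ideal.

Here we answer Larson's question in full.
The only consequence of $\mathrm{MA}_{\omega_1}$ that we need is
$\mathfrak{b}>\omega_1$, and the argument applies to the successor of any regular cardinal.

It is an old observation that $\omega_2$ eventually different functions
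from $\omega_1$ to $\omega$ refute even
$\binom{\omega_2}{\omega_1}\to\binom{2}{\omega_1}_\omega$
(for the branches of a Kurepa tree this is due to Galvin, see \cite{gq}),
and that they make every uniform ultrafilter on $\omega_1$ regular
(Benda--Ketonen~\cite{bk}).
No such family exists when $\omega_1$ carries a saturated ideal.
We work instead with eventually different functions from $\omega_1$ to $\omega_1$,
which ZFC provides.
The point is that under $\mathfrak{b}>\omega_1$ each of them is determined,
up to finitely many possibilities at a time,
by a real together with a function from $\omega_1$ to $\omega$.

We prove the following.

\begin{thm}
Suppose $\mu$ is regular and $\mathfrak{b}_\mu>\mu^+$.
\begin{enumerate}
\item No ideal on $\mu^+$ is $(\mu^{+2},\mu^+,\mu)$-saturated, and
$\binom{\mu^{+2}}{\mu^+}\nrightarrow\binom{\mu^+}{\mu^+}_\mu$.
\item Assume in addition that $\mathfrak{b}_\mu>\mu^{+2}$
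or that there is a weak Kurepa tree on $\mu^+$.
Then no ideal on $\mu^+$ is even $(\mu^{+2},\mu,\mu)$-saturated, and
$\binom{\mu^{+2}}{\mu^+}\nrightarrow\binom{\mu}{\mu^+}_\mu$.
\item Every uniform ultrafilter on $\mu^+$ is $(\mu,\mu^+)$-regular.
\end{enumerate}
In particular $\mathrm{MA}_{\omega_1}$ implies that there is no weakly Laver ideal on $\omega_1$.
\end{thm}

The bounding number $\mathfrak{b}_\mu$ and the other terms are recalled in \S2.
For $\mu=\omega$, Laver~\cite{ln} obtained the conclusion of (3) from $\mathrm{MA}_{\omega_1}$.

The hypothesis on $\mathfrak{b}_\mu$ cannot be omitted.
A $\mu^+$-dense ideal on $\mu^+$ is $(\mu^{+2},\mu^{+2},\mu)$-saturated,
and relative to a huge cardinal such ideals can exist for all regular $\mu$ at once
(Eskew--Hayut~\cite{eh}).
Nor can $\mathfrak{b}>\omega_1$ be weakened to the failure of CH,
as Woodin's $\mathbb{Q}_{\max}$ extension \cite{w} shows.
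In \S6 we see that (1) becomes false for $\mu=\omega$ under MM
if countable intersections are replaced by finite ones.

\section{Preliminaries}
For unexplained terminology see \cite{j}.
From now on $\mu$ is an infinite cardinal and $\kappa=\mu^+$.
We assume that $\mu$ is regular except in Lemma~2 and Proposition~7.
For each $\alpha<\kappa$ fix an injection
$$e_\alpha:\alpha\to\mu.$$

Let $d,h:\mu\to\mu$.
Then $d$ dominates $h$ if $h(k)\le d(k)$ for all sufficiently large $k<\mu$.
The least size of a set of functions from $\mu$ to $\mu$
that are not all dominated by one function is denoted by $\mathfrak{b}_\mu$.
Thus $\mathfrak{b}=\mathfrak{b}_\omega$.

Two functions $g,g':\kappa\to\kappa$ are eventually different if
$g(\xi)\ne g'(\xi)$ for all sufficiently large $\xi<\kappa$.
Given $g_\iota:\kappa\to\kappa$ for $\iota<\kappa$,
the function $\xi\mapsto\sup_{\iota<\xi}(g_\iota(\xi)+1)$
is eventually different from each $g_\iota$.
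So by recursion there are $\kappa^+$ pairwise eventually different functions
from $\kappa$ to $\kappa$.

A weak Kurepa tree on $\kappa$ is a tree of height and size $\kappa$
with at least $\kappa^+$ cofinal branches.
An ultrafilter $U$ is $(\mu,\kappa)$-regular if there is a $\kappa$-sequence of members of $U$
such that each point lies in fewer than $\mu$ terms of the sequence.

Suppose $c:\kappa^+\times\kappa\to\mu$ and $Y\subset\kappa^+$.
We say that $c$ \emph{splits} $Y$ if for all sufficiently large $\alpha<\kappa$
the map $\beta\mapsto c(\beta,\alpha)$ is not constant on $Y$.

\begin{lem}
Let $\nu$ be $\mu$ or $\kappa$, and let $c:\kappa^+\times\kappa\to\mu$.
Assume every $X\in[\kappa^+]^\nu$ has a subset of size $\mu$ that is split by $c$.
Then $\binom{\kappa^+}{\kappa}\nrightarrow\binom{\nu}{\kappa}_\mu$,
and no ideal on $\kappa$ is $(\kappa^+,\nu,\mu)$-saturated.
\end{lem}

\begin{proof}
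If $c$ is constant on $X\times B$ with $B\in[\kappa]^\kappa$,
then $c$ splits no subset of $X$.
This gives the first assertion.

Let $I$ be an ideal on $\kappa$.
By $\kappa$-completeness, for each $\beta<\kappa^+$ there is $i_\beta<\mu$ such that
$$A_\beta=\{\alpha<\kappa:c(\beta,\alpha)=i_\beta\}$$
is $I$-positive.
Take $Z\in[\kappa^+]^{\kappa^+}$ on which $i_\beta$ is constant.
Any $X\in[Z]^\nu$ has a subset $Y$ of size $\mu$ that is split by $c$.
Then $\bigcap_{\beta\in Y}A_\beta$ is bounded in $\kappa$ and so belongs to $I$.
Hence $\langle A_\beta:\beta\in Z\rangle$ is a counterexample to
the $(\kappa^+,\nu,\mu)$-saturation of $I$.
\end{proof}

\section{Controlled functions}
This section contains the two lemmas on which Theorem~1 rests.

Let $g:\kappa\to\kappa$, $d:\mu\to\mu$ and $c:\kappa\to\mu$.
We say that $(d,c)$ \emph{controls} $g$ if
$$e_\alpha(g(\xi))\le\max\{d(e_\alpha(\xi)),\,c(\alpha)\}$$
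whenever $\alpha<\kappa$ and both $\xi$ and $g(\xi)$ are below $\alpha$.

\begin{lem}
Let $\mathcal{G}$ be a set of functions from $\kappa$ to $\kappa$ such that
$$T=\{g|\alpha:g\in\mathcal{G},\ \alpha<\kappa\}$$
has size $<\mathfrak{b}_\mu$.
Then there is a single $d:\mu\to\mu$ such that every $g\in\mathcal{G}$
is controlled by $(d,c)$ for some $c:\kappa\to\mu$.
\end{lem}

\begin{proof}
For $t\in T$ with domain $\alpha$ define $h_t:\mu\to\mu$ by
$$h_t(k)=
\begin{cases}
e_\alpha(t(\xi))&\text{if }k=e_\alpha(\xi)\text{ for some }\xi<\alpha\text{ with }t(\xi)<\alpha,\\
0&\text{otherwise.}
\end{cases}$$
This is well defined because $e_\alpha$ is injective.
Since $|T|<\mathfrak{b}_\mu$, some $d:\mu\to\mu$ dominates every $h_t$.

Fix $g\in\mathcal{G}$.
For $\alpha<\kappa$ let
$$c(\alpha)=\sup\{h_{g|\alpha}(k):k<\mu\text{ and }h_{g|\alpha}(k)>d(k)\}.$$
The supremum is taken over fewer than $\mu$ ordinals,
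so $c(\alpha)<\mu$ by regularity.
Now $h_{g|\alpha}(k)\le\max\{d(k),c(\alpha)\}$ for every $k<\mu$.
The case $k=e_\alpha(\xi)$ shows that $(d,c)$ controls $g$.
\end{proof}

\begin{lem}
Let $|Y|=\mu$ and let $g_\beta:\kappa\to\kappa$ for $\beta\in Y$
be pairwise eventually different.
Suppose $(d_\beta,c_\beta)$ controls $g_\beta$ for each $\beta\in Y$.
Assume that for every $k<\mu$ the map $\beta\mapsto d_\beta(k)$
is constant on some $Y_k\in[Y]^\mu$.
Then $\{c_\beta(\alpha):\beta\in Y\}$ is unbounded in $\mu$
for all sufficiently large $\alpha<\kappa$.
\end{lem}

\begin{proof}
There are only $\mu$ pairs from $Y$,
so we can fix $\xi<\kappa$ at which the values $g_\beta(\xi)$ for $\beta\in Y$ are distinct.
Let $\alpha<\kappa$ be any ordinal above $\xi$ and above all these values.

Set $k=e_\alpha(\xi)$, and let $m<\mu$ be the common value of $d_\beta(k)$ for $\beta\in Y_k$.
Then
$$e_\alpha(g_\beta(\xi))\le\max\{m,\,c_\beta(\alpha)\}
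\quad\text{for every }\beta\in Y_k.$$
As $\beta$ ranges over $Y_k$, the left side takes $\mu$ distinct values
and so is unbounded in $\mu$.
Therefore $\{c_\beta(\alpha):\beta\in Y_k\}$ is unbounded in $\mu$.
\end{proof}

Note that $k$ varies with $\alpha$.
This is why $Y$ has to contain a set $Y_k$ for every $k<\mu$.

\section{The main colorings}
We now produce colorings to which Lemma~2 applies.
The first one is for $\nu=\kappa$.

\begin{prop}
Suppose $\mathfrak{b}_\mu>\kappa$.
Then there is $c:\kappa^+\times\kappa\to\mu$ such that
every $X\in[\kappa^+]^\kappa$ has a subset of size $\mu$ that is split by $c$.
\end{prop}

\begin{proof}
Let $g_\beta:\kappa\to\kappa$ for $\beta<\kappa^+$ be pairwise eventually different.
A single $g_\beta$ has $\kappa$ proper initial segments.
So Lemma~3 with $\mathcal{G}=\{g_\beta\}$ gives a pair $(d_\beta,c_\beta)$
that controls $g_\beta$.
Define $c(\beta,\alpha)=c_\beta(\alpha)$.

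Let $X\in[\kappa^+]^\kappa$.
For each $k<\mu$ the map $\beta\mapsto d_\beta(k)$ takes at most $\mu$ values on $X$.
Since $|X|=\mu^+$, it is constant on some $Y_k\in[X]^\mu$.
Then $Y=\bigcup_{k<\mu}Y_k$ has size $\mu$, and $c$ splits $Y$ by Lemma~4.
\end{proof}

If one $d$ serves for all $\beta$, we can take $\nu=\mu$.

\begin{prop}
Suppose $\mathfrak{b}_\mu>\kappa^+$, or else
$\mathfrak{b}_\mu>\kappa$ and there is a weak Kurepa tree on $\kappa$.
Then some $c:\kappa^+\times\kappa\to\mu$ splits every $Y\in[\kappa^+]^\mu$.
\end{prop}

\begin{proof}
We first find pairwise eventually different $g_\beta:\kappa\to\kappa$
for $\beta<\kappa^+$ such that
$$|\{g_\beta|\alpha:\beta<\kappa^+,\ \alpha<\kappa\}|<\mathfrak{b}_\mu.$$
If $\mathfrak{b}_\mu>\kappa^+$, any eventually different family will do.
In the other case take a weak Kurepa tree with underlying set $\kappa$,
and distinct cofinal branches $b_\beta$ for $\beta<\kappa^+$.
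Let $g_\beta(\xi)$ be the node of $b_\beta$ at level $\xi$.
These functions are pairwise eventually different.
The node $g_\beta(\alpha)$ determines $g_\beta|\alpha$,
so there are only $\kappa$ initial segments in all.

By Lemma~3 there are $d$ and $c_\beta$ for $\beta<\kappa^+$
such that $(d,c_\beta)$ controls $g_\beta$.
Define $c(\beta,\alpha)=c_\beta(\alpha)$.
Lemma~4 applies to any $Y\in[\kappa^+]^\mu$, with $Y_k=Y$ for all $k$.
\end{proof}

\begin{rem}
In a cardinal-preserving extension of a model of CH,
the tree $2^{<\omega_1}$ of the ground model is a weak Kurepa tree.
So Proposition~6 with $\mu=\omega$ applies whenever
$\mathrm{MA}_{\omega_1}$ is obtained by ccc forcing over CH.
We have not been able to decide whether $\mathrm{MA}_{\omega_1}$ alone
excludes $(\omega_2,\omega,\omega)$-saturated ideals on $\omega_1$.
A model of $\mathrm{MA}_{\omega_1}$ with such an ideal
must satisfy $\mathfrak{b}=\omega_2$ and have no weak Kurepa tree on $\omega_1$.
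\end{rem}

For singular $\mu$ a mild arithmetic assumption can replace the bounding number,
because the part played by $d$ can then be built into the color.
We do not need this for Theorem~1.

\begin{prop}
Suppose $\mu$ is singular and $2^{\cf\mu}\le\mu$.
Then some $c:\kappa^+\times\kappa\to\mu$ splits every $Y\in[\kappa^+]^\mu$.
Hence no ideal on $\kappa$ is $(\kappa^+,\mu,\mu)$-saturated.
\end{prop}

\begin{proof}
Let $\theta=\cf\mu$ and let $\langle\mu_k:k<\theta\rangle$
be an increasing sequence of cardinals cofinal in $\mu$.
For each nonzero limit $\delta<\kappa$ fix an increasing sequence
$\langle\xi^\delta_i:i<\cf\delta\rangle$ cofinal in $\delta$.
Since $\mu$ is singular, $\cf\delta<\mu$.
Let $g_\beta:\kappa\to\kappa$ for $\beta<\kappa^+$ be pairwise eventually different,
and let $C_\beta$ be the club of nonzero limit ordinals $<\kappa$ closed under $g_\beta$.

For $\delta\in C_\beta$ define $t_{\beta\delta}:\cf\delta\to\theta$ by
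$$t_{\beta\delta}(i)=\min\{k<\theta:e_\delta(g_\beta(\xi^\delta_i))<\mu_k\}.$$
If $\cf\delta=\theta$, let $s_{\beta\delta}=t_{\beta\delta}$.
Otherwise let $s_{\beta\delta}$ be some $k<\theta$ such that
$t_{\beta\delta}(i)\le k$ for unboundedly many $i<\cf\delta$.
There is such a $k$ because $\theta$ and $\cf\delta$ are distinct regular cardinals.
For $\alpha>\min C_\beta$ define
$$c(\beta,\alpha)=(e_{\alpha+1}(\delta),s_{\beta\delta}),
\quad\text{where }\delta=\sup(C_\beta\cap\alpha)\in C_\beta,$$
and let $c(\beta,\alpha)=0$ for the remaining $\alpha$.
By $\theta^\theta\le\mu$ we may identify the colors with ordinals $<\mu$.

Let $Y\in[\kappa^+]^\mu$.
Take $\zeta<\kappa$ such that $\beta\mapsto g_\beta(\xi)$ is injective on $Y$
for every $\xi\ge\zeta$, and take $\delta_0\in\bigcap_{\beta\in Y}C_\beta$ above $\zeta$.
Suppose toward a contradiction that $\alpha>\delta_0$ and
$\beta\mapsto c(\beta,\alpha)$ is constant on $Y$.
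Then $\delta=\sup(C_\beta\cap\alpha)$ and $s=s_{\beta\delta}$
do not depend on $\beta\in Y$, and $\delta>\zeta$.

If $\cf\delta=\theta$, fix $i$ with $\xi^\delta_i\ge\zeta$.
Then $\beta\mapsto e_\delta(g_\beta(\xi^\delta_i))$ injects $Y$ into $\mu_{s(i)}$.
If $\cf\delta\ne\theta$, choose for each $\beta\in Y$ an index $i$ with
$\xi^\delta_i\ge\zeta$ and $t_{\beta\delta}(i)\le s$.
Then $\beta\mapsto(i,e_\delta(g_\beta(\xi^\delta_i)))$ injects $Y$ into $\cf\delta\times\mu_s$.
Either way $|Y|<\mu$, a contradiction.
So $c$ splits $Y$, and the last assertion follows from Lemma~2.
\end{proof}

\section{Regular ultrafilters}
We turn to ultrafilters, where Lemma~3 is applied to just one function.

\begin{prop}
Suppose $\mathfrak{b}_\mu>\kappa$.
Then every uniform ultrafilter on $\kappa$ is $(\mu,\kappa)$-regular.
\end{prop}

\begin{proof}
Suppose $U$ is a counterexample.
We write $<_U$ and $\le_U$ for the orders modulo $U$ on functions from $\kappa$ to $\mu$.
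For $\eta<\kappa$ define $f_\eta:\kappa\to\mu$ by
$f_\eta(\alpha)=e_\alpha(\eta)$ if $\eta<\alpha$, and $f_\eta(\alpha)=0$ otherwise.

Let $h:\kappa\to\mu$.
Each $\alpha<\kappa$ belongs to
$\{\alpha'>\eta:f_\eta(\alpha')\le h(\alpha')\}$ for fewer than $\mu$ many $\eta$,
because $e_\alpha$ is injective.
So these sets lie in $U$ for only boundedly many $\eta$.
As $U$ is uniform, we get:
\begin{itemize}
\item[($*$)] For every $h:\kappa\to\mu$ we have $h<_Uf_\eta$
for all sufficiently large $\eta<\kappa$.
\end{itemize}
Applying ($*$) to the $\mu$ constant functions, fix $\zeta<\kappa$ such that
$f_\xi$ is $<_U$-above every constant function whenever $\zeta\le\xi<\kappa$.

We claim that for each such $\xi$ there is $g(\xi)\in(\xi,\kappa)$ with
$$d\circ f_\xi<_Uf_{g(\xi)}\quad\text{for every }d:\mu\to\mu.$$
If not, then for each $\eta\in(\xi,\kappa)$ there is $d_\eta$
with $f_\eta\le_Ud_\eta\circ f_\xi$.
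By $\mathfrak{b}_\mu>\kappa$ some $d$ dominates every $d_\eta$.
Since $f_\xi$ is above the constants, $d_\eta\circ f_\xi\le_Ud\circ f_\xi$.
Thus $f_\eta\le_Ud\circ f_\xi$ for every $\eta\in(\xi,\kappa)$, contrary to ($*$).

Extend $g$ to $\kappa$ arbitrarily.
By Lemma~3 some pair $(d,c)$ controls $g$.
By uniformity
$$f_{g(\xi)}\le_U\max\{d\circ f_\xi,\,c\}\quad\text{for every }\xi<\kappa,$$
where the maximum is pointwise.
By ($*$) we can take $\xi\ge\zeta$ so large that $c<_Uf_{g(\xi)}$.
We also have $d\circ f_\xi<_Uf_{g(\xi)}$ by the choice of $g(\xi)$.
This is a contradiction.
\end{proof}

\section{Finite intersections}
Here we check that the third parameter in Theorem~1(1) is optimal for $\mu=\omega$.
Define $(\omega_2,\omega_1,{<}\omega)$-saturation as in \S1,
with $Y$ ranging over the nonempty finite subsets of $X$.
Foreman, Magidor and Shelah~\cite{fms} proved that MM implies
both hypotheses of the next proposition.
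So its conclusion is compatible with $\mathrm{MA}_{\omega_1}$,
relative to a supercompact cardinal.
The ideal in the proof is the familiar projection to $\omega_1$ of the Chang ideal.

\begin{prop}
Suppose Chang's Conjecture $(\omega_2,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ holds
and the nonstationary ideal $\mathrm{NS}$ on $\omega_1$ is $\omega_2$-saturated.
Then some normal ideal on $\omega_1$ is $(\omega_2,\omega_1,{<}\omega)$-saturated.
\end{prop}

\begin{proof}
Fix a regular $\chi>2^{\omega_1}$.
Call $N\prec H_\chi$ a Chang model if $\delta_N=N\cap\omega_1$ is countable
and $N\cap\omega_2$ is uncountable.
In that case $N\cap\omega_2$ has order type $\omega_1$.
By Chang's Conjecture every element of $H_\chi$ belongs to a Chang model.

Let $I$ consist of all $S\subset\omega_1$ for which there is $x\in H_\chi$
such that $\delta_N\notin S$ for every Chang model $N\ni x$.
Choose such an $x=w(S)$ for each $S\in I$.
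The function $w$ belongs to $H_\chi$.
Clearly $\mathrm{NS}\subset I$ and $\omega_1\notin I$.
If $S_i\in I$ for $i<\omega_1$, then $\langle w(S_i):i<\omega_1\rangle$
witnesses that their diagonal union is in $I$.
So $I$ is a normal ideal.

Let $A_\beta$ be $I$-positive for $\beta<\omega_2$.
In $\mathcal{P}(\omega_1)/\mathrm{NS}$ diagonal unions are suprema.
By saturation, for each $\gamma<\omega_2$ there is
$p_\gamma:\omega_1\to[\gamma,\omega_2)$ such that
$$S_\gamma=\{\delta<\omega_1:\delta\in A_{p_\gamma(i)}\text{ for some }i<\delta\}$$
is the supremum of $\{A_\beta:\gamma\le\beta<\omega_2\}$ modulo $\mathrm{NS}$.
These suprema decrease with $\gamma$.
By saturation again they are constant modulo $\mathrm{NS}$ from some $\gamma_0$ on.
The set $S_{\gamma_0}$ is $I$-positive because it contains $A_{\gamma_0}$ modulo $\mathrm{NS}$.
Hence there is a Chang model $N$ with $\delta_N\in S_{\gamma_0}$ that contains
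$w$, $\gamma_0$, $\langle A_\beta:\beta<\omega_2\rangle$ and
$\langle p_\gamma:\gamma<\omega_2\rangle$.
Let
$$X=\{\beta\in N\cap\omega_2:\delta_N\in A_\beta\}.$$

Suppose $\gamma\in N\cap[\gamma_0,\omega_2)$.
Then $S_{\gamma_0}-S_\gamma$ is a nonstationary set in $N$, so $\delta_N\in S_\gamma$.
Thus $p_\gamma(i)\in X-\gamma$ for some $i<\delta_N$.
This shows that $X$ is cofinal in $N\cap\omega_2$, and so $|X|=\omega_1$.

Finally let $Y\subset X$ be finite and nonempty.
Then $S=\bigcap_{\beta\in Y}A_\beta$ belongs to $N$ and $\delta_N\in S$.
If $S$ were in $I$, we would have $w(S)\in N$ and hence $\delta_N\notin S$.
So $S$ is $I$-positive.
\end{proof}

\section{Proof of Theorem~1}
It only remains to put the pieces together.

\begin{proof}[Proof of Theorem~1]
Let $\kappa=\mu^+$.
Part (1) follows from Proposition~5 and Lemma~2 with $\nu=\kappa$.
Part (2) follows from Proposition~6 and Lemma~2 with $\nu=\mu$.
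Part (3) is Proposition~8.

Now assume $\mathrm{MA}_{\omega_1}$.
Applied to Hechler forcing, it yields a function dominating any given
$\omega_1$ members of $\omega^\omega$, so $\mathfrak{b}>\omega_1$.
By (1) with $\mu=\omega$, no ideal on $\omega_1$ is $(\omega_2,\omega_1,\omega)$-saturated.
\end{proof}

\end{document}
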